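\documentclass[aps,amsmath,amssymb,prl,twocolumn]{revtex4}

\begin{document}
\title{Convergent Series Expansions for Processes on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Series expansions estimate the critical point of a process on a network from local data, but their improvement with order has been an empirical matter. We prove that a fixed reweighting of the susceptibility series converges for the Ising model, bond percolation, the SIR model and the contact process, on networks with arbitrary loops and degree correlations. The rate is independent of the number of sites as long as the degrees and a susceptibility norm $X$ stay bounded. At a mean-field transition, $n$ terms locate the critical point with an error that falls as a power of $n$. The main step is an explicit lower bound on the distance from the real axis to the nearest complex singularity. For the Ising model this distance is at least an inverse power of $X$, and at least of order $1/X$ when the bubble diagram is bounded. For the other three processes it is always at least of order $1/X$. This power of $X$ cannot be improved.
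\end{abstract}
\maketitle

For many years the best values of critical temperatures came from short high temperature series, extrapolated by ratios or Pad\'e approximants\cite{series}. Hastings\cite{hastings} carried this technique over to networks. There the coefficients count short paths and loops, so that assortativity and clustering enter order by order. He found good agreement with simulation at fourth order and argued that higher orders would improve it systematically. That claim was not proved. The obstacle is that a series is limited by its singularities at complex temperature, which need have nothing to do with the transition.

In this Letter we bound those singularities and obtain a convergent method for all four processes of Ref.~\cite{hastings}. The method uses the same coefficients, multiplied by weights that are the same for every network. It comes with an explicit error bound, which at a mean-field transition gives a power-law bound on the error in the critical point.

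The standard estimates of the critical point today come from the non-backtracking matrix\cite{nb} and from message passing with short loops\cite{loops}. We know of no general error bound for them. On expanders the percolation threshold is known to be a local quantity\cite{abs}, but that result uses whole neighborhoods and not a series. Fisher zeros on general graphs of maximum degree $\Delta$ have been excluded near the real axis up to the tree threshold $1/(\Delta-1)$\cite{lss}, and from a disc of nearly that radius\cite{prs}. Analyticity up to the true critical point is known for the Ising model on $\mathbb{Z}^d$\cite{ott} and for percolation\cite{kesten}. Closest to our Theorem 1 is the work of Shao and Shi\cite{ss}, who derive zero-free neighborhoods from coupling independence, a bound on the total influence of a spin under every pinning of the others. They also report an independent proof, by J.~Liu {\it et al.}, for general positive spin systems.

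These results show that a neighborhood free of singularities exists. As far as we know, none gives a width that shrinks only as a power of the susceptibility, and it is the width that sets the rate of convergence. We obtain such a power law on every network. For the Ising model we need only the operator norm of the correlation matrix, with no pinning. The resulting zero-free sector at the critical point appears to be new even on $\mathbb{Z}^d$ with $d\geq5$.

{\it Equilibrium Problems---}
Consider the zero-field Ising ferromagnet on a finite simple graph with $N$ sites, bond set $E$ and adjacency matrix $A$. Put $w=\tanh(J/kT)$. For $\eta\subset E$, let $\partial\eta$ be the set of sites of odd degree in $\eta$, and call $\eta$ even if $\partial\eta$ is empty. For $H\subset E$ define
\[
Z_H(z)=\sum_{\substack{\eta\subset H\\ \partial\eta=\emptyset}}z^{|\eta|},\qquad
Z^{xy}_H(z)=\sum_{\substack{\eta\subset H\\ \partial\eta=\{x,y\}}}z^{|\eta|},
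\]
with $Z_H^{xx}=Z_H$. Up to an elementary factor, $Z_E(w)$ is the partition function. The correlation matrix is $G_{xy}(z)=Z_E^{xy}(z)/Z_E(z)$, and the susceptibility, in units of $1/kT$, is
\begin{equation}
\chi(z)=N^{-1}\sum_{x,y}G_{xy}(z)=\sum_k a_kz^k .
\label{series}
\end{equation}
We write $G=G(w)$. By Griffiths' inequalities\cite{griffiths}, its entries are nonnegative and nondecreasing in $w$, and $Z_H^{xy}(w)\leq Z_H(w)G_{xy}$ for every $H$.

Let $\delta_x$ be the unit vector at site $x$, and let $\|\cdot\|$ be the Euclidean norm or the corresponding operator norm. Choose $\Lambda>0$ and $X,B\geq1$ such that
\begin{equation}
\|A\|\leq\Lambda,\quad \|G\|\leq X,\quad
\|G\delta_x\|\,\|GA\delta_x\|\leq\Lambda B
\label{hyp}
\end{equation}
for all $x$. Note that $\chi(w)\leq X$. If $\Lambda$ is the maximum degree, we may take for $B$ the bubble diagram $\max_x\sum_yG_{xy}^2$. On any network we may take $B=X^{3/2}$, because $G$ is positive semidefinite with unit diagonal, so that $\|G\delta_x\|^2\leq X$.

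\medskip\noindent{\bf Theorem 1.} {\it Let $0\leq w<1$, $\kappa=1+w\Lambda$, and
\begin{equation}
\rho(w)=\frac{10^{-4}}{\Lambda\,\kappa^6B^4X}.
\label{rho}
\end{equation}
If $|z-w|\leq\rho(w)$, then $Z_E(z)\neq0$ and $|\chi(z)|\leq2X$.}
\medskip

The hypothesis is weaker than coupling independence, which bounds the row sums of $G$. On large subtrees of the $\Delta$-regular tree, for example, the row sums stay bounded only for $(\Delta-1)w<1$, while $\|G\|$ stays bounded for $(\Delta-1)w^2<1$.

We prove the theorem by induction over subgraphs, as is usual for zero-free regions\cite{lss,prs}. A direct induction closes only if loops are rare. We therefore treat the part of the recursion that is linear in the error exactly, by a coupling in the spirit of disagreement percolation\cite{bm}, and estimate only the remainder. There are four steps.

(1) {\it Trails.} We use a form of the backbone expansion\cite{aiz,af}. Fix an order of the bonds, and let $\eta\subset H$ have $\partial\eta=\{x,y\}$ with $x\neq y$. A walker starts at $x$. At its current site it queries, in order, the bonds of $H$ not queried before, and crosses the first one that belongs to $\eta$. It stops on reaching $y$. It cannot get stuck earlier, because the unqueried part of $\eta$ has odd degree at its position. The trail $\gamma$ determines the set $H_\gamma$ of unqueried bonds, and $\eta\setminus\gamma$ is an arbitrary even subset of $H_\gamma$. Hence
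\begin{equation}
Z_H^{xy}(z)=\sum_{\gamma:x\to y}z^{|\gamma|}Z_{H_\gamma}(z).
\label{trail}
\end{equation}
Each queried bond touches one of the at most $|\gamma|$ sites from which a step was taken.

Define $h_{xy}(t)=\sum_{n\geq0}t^n[G(AG)^n]_{xy}$. We claim that, coefficient by coefficient in $t$,
\begin{equation}
\sum_{\gamma:x\to y}(w+t)^{|\gamma|}\frac{Z_{H_\gamma}(w)}{Z_H(w)}\leq h_{xy}(t).
\label{mark}
\end{equation}
The coefficient of $t^n$ on the left is a sum over trails with $n$ marked steps, each unmarked step having weight $w$. Fix the marked directed bonds. They cut the trail into $n+1$ pieces. Consider a piece $\pi$ that starts at $q$ with unqueried set $K$ and is followed by the marked step $p\to p'$, after which the unqueried set is $K'$. For even $\eta'\subset K'$, the set $\pi\cup\eta'$ is one of those counted by $Z_K^{qp}$. We recover $\pi$ from it by running the walker until it first queries $pp'$. Therefore
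\[
\sum_\pi w^{|\pi|}Z_{K'}(w)\leq Z_K^{qp}(w)\leq Z_K(w)G_{qp}.
\]
The last piece obeys the same bound by Eq.~(\ref{trail}). Summing over the pieces from last to first, and then over the marked bonds, proves Eq.~(\ref{mark}).

Put $\tau=1/(2\Lambda X)$ and $\omega=w+\tau$, so that $\omega\Lambda\leq\kappa$. For a bond $e=pq$ write $h_e=h_{pq}$ and
\[
U_e=h_e(\tau)+\omega h_e'(\tau),\quad
V_e=\omega h_e'(\tau)+\omega^2h_e''(\tau).
\]
The coefficient of $t^n$ in $\sum_{e\ni x}h_e$ is $[(AG)^{n+1}]_{xx}$. For $n\geq1$ this equals $\langle GA\delta_x,(AG)^{n-1}AG\delta_x\rangle$, which is at most $\Lambda^2B(\Lambda X)^{n-1}$. For $n=0$ we have $(AG)_{xx}\leq(AG^2)_{xx}\leq\Lambda B$. At $t=\tau$, the sums of $h_e$, $h_e'$ and $h_e''$ over $e\ni x$ are thus at most $2\Lambda B$, $4\Lambda^2B$ and $16\Lambda^3XB$. This gives
\begin{equation}
\sum_{e\ni x}U_e\leq6\kappa\Lambda B,\qquad
\sum_{e\ni x}V_e\leq20\kappa^2\Lambda XB.
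\label{UV}
\end{equation}

(2) {\it The induction hypothesis.} Let $P_H$ be the probability distribution on even $\eta\subset H$ with weights $w^{|\eta|}/Z_H(w)$. To {\it probe} a bond $e=pq$ of $H$, we query it and, if it is present, run the walker from $q$ to $p$ in $H\setminus e$. Let $H'$ be the set left unqueried. If $e$ is absent, then $H'=H\setminus e$. Otherwise $H'=(H\setminus e)_\gamma$ for some trail $\gamma$ of length $m=|\gamma|$, which occurs with probability
\[
p_\gamma=w^{m+1}\nu_\gamma,\qquad \nu_\gamma=Z_{H'}(w)/Z_H(w).
\]
Given the outcome, $\eta\cap H'$ has distribution $P_{H'}$. Since $Z_{H\setminus e}(w)\leq Z_H(w)$, Eq.~(\ref{mark}) and its derivatives give
\begin{equation}
\sum_\gamma\nu_\gamma(m+1)\omega^m\leq U_e,\quad
\sum_\gamma\nu_\gamma m^2\omega^m\leq V_e.
\label{moments}
\end{equation}

Now set
\begin{align*}
\epsilon&=\frac1{200\kappa^4B^2X},& r_e&=\tfrac32\rho U_e+\tfrac52\epsilon^2wV_e,\\
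r&=\frac{\epsilon}{2\kappa B},&\epsilon_e&=r_e+2rw(G^2)_{pq}.
\end{align*}
By Eqs.~(\ref{rho}) and (\ref{UV}), the sums of $\rho U_e$ and $\epsilon^2wV_e$ over $e\ni x$ are at most $0.24r$ and $0.2r$. Therefore
\begin{equation}
\sum_{e\ni x}r_e\leq r,\qquad
\sum_{e\ni x}\epsilon_e\leq r(1+2w\Lambda B)\leq\epsilon.
\label{budget}
\end{equation}
We also have $e^{2\epsilon}(w+\rho)\leq w+3\epsilon w+2\rho\leq\omega$.

We show, by induction on $|H|$, that $Z_H$ has no zero in the disc $|z-w|\leq\rho$ and that two bounds hold there. Let $F_H=\log[Z_H(z)/Z_H(w)]$, with the branch that vanishes at $z=w$. Let $R(H,e)=F_H-\mathbb{E}F_{H'}$, where the average is over the outcome of probing $e$. The bounds are, for every $e\in H$,
\begin{equation}
|R(H,e)|\leq r_e,\qquad |F_H-F_{H\setminus e}|\leq\epsilon_e .
\label{ind}
\end{equation}
There is nothing to prove for empty $H$. Assume the statement for all proper subsets of $H$.

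(3) {\it The remainder.} For the outcome $\gamma$, put $Y_\gamma=F_{H'}-F_{H\setminus e}$. Deleting the queried bonds one at a time and using Eqs.~(\ref{budget}) and (\ref{ind}) gives $|Y_\gamma|\leq\epsilon m$. We insert Eq.~(\ref{trail}) into $Z_H=Z_{H\setminus e}+zZ_{H\setminus e}^{qp}$ and find
\begin{equation}
\frac{Z_H(z)}{Z_H(w)}=e^{F_{H\setminus e}}(1+W_1+W_2),
\label{W}
\end{equation}
where
\begin{align*}
W_1&=\sum_\gamma\nu_\gamma(z^{m+1}-w^{m+1})e^{Y_\gamma},\\
W_2&=\sum_\gamma p_\gamma(e^{Y_\gamma}-1).
\end{align*}
Eq.~(\ref{moments}), with the Cauchy--Schwarz inequality and $\sum_\gamma p_\gamma\leq1$ for the second bound, yields
\begin{gather*}
|W_1|\leq\rho U_e,\qquad |W_2|^2\leq\epsilon^2wV_e,\\
\Big|W_2-\sum_\gamma p_\gamma Y_\gamma\Big|\leq\tfrac12\epsilon^2wV_e .
\end{gather*}
In particular $|W_1|,|W_2|\leq1/4$, so Eq.~(\ref{W}) shows that $Z_H(z)\neq0$. With $W=W_1+W_2$,
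\[
R(H,e)=[\log(1+W)-W]+W_1+\Big[W_2-\sum_\gamma p_\gamma Y_\gamma\Big].
\]
The first bracket has modulus at most $|W|^2\leq\frac12\rho U_e+2\epsilon^2wV_e$. Adding the three terms gives $|R(H,e)|\leq r_e$.

(4) {\it The coupling.} Draw $\eta_1$ from $P_H$ and, independently, $\eta_2$ from $P_{H\setminus e}$. Probe $e$ in the first copy. If it is absent, stop. Otherwise let $S$ be the set of sites on the loop just found. As long as some bond touching $S$ is unqueried in one of the copies, probe it in that copy, and add to $S$ the sites of any loop found. When the procedure ends, the two copies have the same unqueried set, namely $H\setminus e$ less all bonds touching $S$.

At each stage, given the history, the unqueried parts of the copies are independent, with distributions $P_{K_1}$ and $P_{K_2}$, where $K_1$ and $K_2$ are the unqueried sets. Probing $f$ in copy $i$ therefore changes $F_{K_i}$ by $-R(K_i,f)$ on average. Since the final sets agree,
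\[
F_H-F_{H\setminus e}=\mathbb{E}\Big[\sum_{\text{copy 1}}R-\sum_{\text{copy 2}}R\Big],
\]
where the sums run over the probes. After the first probe, every probed bond touches $S$ and is probed at most once in each copy. Hence
\begin{equation}
|F_H-F_{H\setminus e}|\leq r_e+2r\sum_yP(e\in\eta_1,\ y\in S).
\label{couple}
\end{equation}

To bound the probability we use the switching lemma\cite{ghs,aiz} in the following form. Take independent random currents on $K=H\setminus e$ with sources $\{p,q\}$ and $\emptyset$. Their sum connects $y$ to $p$ with probability $G^K_{py}G^K_{yq}/G^K_{pq}$, where $G^K$ is the correlation matrix on $K$. The bonds carrying odd current have the same distribution as the pair $(\eta_1\setminus e,\eta_2)$ given $e\in\eta_1$. Every site of $S$ is joined to $p$ by bonds of this pair. Also $P(e\in\eta_1)\leq wG^K_{pq}$. It follows that
\[
P(e\in\eta_1,\ y\in S)\leq wG_{py}G_{yq}.
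\]
The right side of Eq.~(\ref{couple}) is thus at most $\epsilon_e$, which completes the induction.

Finally, Eqs.~(\ref{budget}) and (\ref{ind}) give $|F_{E_\gamma}-F_E|\leq\epsilon|\gamma|$. Eqs.~(\ref{trail}) and (\ref{mark}) then give
\begin{equation}
|G_{xy}(z)|\leq h_{xy}(\tau).
\label{Gz}
\end{equation}
The matrix on the right has norm at most $X/(1-\tau\Lambda X)=2X$, so $|\chi(z)|\leq2X$. This proves Theorem 1.

The theorem extends to an infinite vertex-transitive network of degree $\Delta$, with $\chi=\sum_yG_{xy}$ in the free boundary state. Every finite subgraph satisfies Eq.~(\ref{hyp}) with $\Lambda=\Delta$, $X=\chi(w)$ and $B=\sum_yG_{xy}^2\leq\chi(w)$. The row sums of Eq.~(\ref{Gz}) are at most $2\chi(w)$, and Vitali's theorem gives the limit inside the disc.

{\it Locating the Critical Point---}
We now sum the series by a conformal change of variable. This is a classical device in series analysis\cite{guttmann} and is also the basis of Barvinok's interpolation method\cite{barvinok}. What it requires is a known domain of analyticity, which Theorem 1 supplies.

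Fix an order $n\geq5$ and an exponent $0<\alpha\leq1/2$. Put
\begin{equation}
\xi_0=1-\frac{3\ln n}{n},\qquad s=\Big(\frac{3\ln n}{n}\Big)^{\alpha},
\label{s}
\end{equation}
and $\psi(\xi)=1-(1-\xi)^\alpha$, so that $\psi(\xi_0)=1-s$. Our approximant is
\begin{align}
\chi_n(w)&=\sum_{k=0}^nc_{nk}\,a_kw^k,\label{approx}\\
c_{nk}&=(1-s)^{-k}\sum_{l=0}^n\xi_0^l\,[\xi^l]\psi(\xi)^k,\nonumber
\end{align}
where $[\xi^l]$ extracts a Taylor coefficient. The coefficients of $\psi$ are nonnegative, so $0\leq c_{nk}\leq1$. Eq.~(\ref{approx}) is just the original series with a smooth cutoff.

For $v>0$ define the region
\[
{\cal D}_v=\{u+i\zeta:0\leq u<v,\ |\zeta|\leq\rho(u)\}\cup\{|z|\leq\rho(0)\}.
\]

\medskip\noindent{\bf Theorem 2.} {\it Let $v=w/(1-s)$. Suppose that $\chi$ is analytic with $|\chi|\leq M$ in the interior of ${\cal D}_v$, and that $\rho(u)\geq3\alpha(v-u)$ for $0\leq u<v$. Then}
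\begin{equation}
|\chi(w)-\chi_n(w)|\leq M/n^2 .
\label{err}
\end{equation}

To prove this, let $|\xi|<1$ and write $(1-\xi)^\alpha=\ell e^{i\phi}$, with $0<\ell<2^\alpha$ and $|\phi|<\alpha\pi/2$. The point $v\psi(\xi)=u+i\zeta$ has $u<v$. If $u\geq0$, then $|\zeta|=(v-u)|\tan\phi|\leq2\alpha(v-u)$. If $u<0$, then $\ell>1$ and $|v\psi|\leq v(\ell-1+|\phi|)<3\alpha v$. The open map $v\psi$ thus sends the unit disc into the interior of ${\cal D}_v$. By Cauchy's estimate, $\chi(v\psi(\xi))=\sum_lb_l\xi^l$ with $|b_l|\leq M$. At $\xi=\xi_0$ the full sum is $\chi(w)$, and the terms with $l\leq n$ add up to $\chi_n(w)$. The rest is at most $M\xi_0^{n+1}/(1-\xi_0)\leq M/n^2$, as claimed.

For the Ising model, Theorem 1 allows $M=2X(v)$. The smallest admissible $X$ and $B$ are nondecreasing in $w$, so $\rho$ is nonincreasing. We draw two consequences. They use only these facts and $\chi\leq X$, and we weaken the bound on $M$ to $5X^2$ so that they also apply to the processes treated later.

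\medskip\noindent{\bf Corollary 1.} {\it Take $\alpha=(\ln n)^{-1/2}$ and fix $0<w_0<w'<1$. Then $|\chi-\chi_n|\leq5X(w')^2/n^2$ on $[0,w_0]$ for all $n\geq n_0$, where $n_0$ depends only on $w_0$, $w'$ and $\rho(w')$.}
\medskip

Indeed, $\alpha$ and $s$ tend to zero, so eventually $v\leq w'$ and $3\alpha w'\leq\rho(w')$. Here the weights contain no information about the network, and $n_0$ does not depend on $N$.

We estimate the critical point by the smallest $\hat w\geq0$ at which $\chi_n$ reaches a level $L$. Suppose that, in the limit of infinite size, $X$ is finite below $w_c$ and $\chi$ diverges at $w_c$. Corollary 1 shows that for large $n$ we have $\hat w<w_c$ and $\chi(\hat w)\geq L-1$. So $\hat w\to w_c$ as first $n$ and then $L$ tends to infinity.

A simple pole in $\chi$, which is the behavior assumed in Ref.~\cite{hastings}, gives a rate.

\medskip\noindent{\bf Corollary 2.} {\it Suppose that for $0\leq w\leq(1-s)w_c$,
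\begin{equation}
\frac{C_1}{1-w/w_c}\leq\chi(w)\leq X(w)\leq\frac{C_2}{1-w/w_c}
\label{mf}
\end{equation}
and $\rho(w)\geq c/X(w)$. Let $\alpha\leq\min\{1/2,\,c/(3C_2w_c)\}$, $n\geq40C_2^2/C_1$ and $L=C_1/(4s)$. Then}
\begin{equation}
0<1-\frac{\hat w}{w_c}\leq\frac{8C_2}{C_1}\Big(\frac{3\ln n}{n}\Big)^{\alpha}.
\label{rate}
\end{equation}

To see this, put $w_1=(1-s)^2w_c$. For $w\leq w_1$ we have $v\leq(1-s)w_c$, and for $u<v$,
\[
\rho(u)\geq\frac{c(w_c-u)}{C_2w_c}\geq3\alpha(v-u).
\]
Theorem 2 applies with $M=5C_2^2/s^2\leq5C_2^2n$. The error on $[0,w_1]$ is therefore at most $5C_2^2/n\leq C_1/8\leq L/2$. Since $\chi(w_1)\geq C_1/(2s)=2L$, we get $\hat w\leq w_1$. Then $\chi(\hat w)\geq L/2$, and the upper bound in Eq.~(\ref{mf}) gives Eq.~(\ref{rate}).

For the Ising model, the condition $\rho\geq c/X$ holds whenever $B$ is bounded. Eq.~(\ref{mf}) is needed only down to a relative distance $s$ from $w_c$, so the corollary also covers finite networks outside their rounding window.

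{\it Illustration---}
A network of disjoint four-site cliques shows that some resummation is necessary. Counting subgraphs gives
\[
\chi=1+\frac{3w(1+w^2)}{1-2w+3w^2},
\]
with poles at $(1\pm i\sqrt2)/3$. The raw series diverges for $w>1/\sqrt3$, although there is no transition. Since $X\leq4$, Eq.~(\ref{approx}) converges on all of $[0,1)$.

On $\mathbb{Z}^d$ with $d\geq5$, the bubble diagram is bounded up to $w_c$ and Eq.~(\ref{mf}) holds\cite{fss,aiz}. Theorem 1 then excludes the Fisher zeros of every finite subgraph from the discs $|z-w|\leq c'(w_c-w)$, $0\leq w<w_c$, for some $c'>0$. Their union contains a sector with apex $w_c$, and Corollary 2 applies. This example also shows that the power of $X$ in Eq.~(\ref{rho}) is optimal, because the singularity at $w_c$ lies within $C_2w_c/X$ of $w$.

The same conclusions hold for a small world built on a lattice of any dimension. Give each site one shortcut. Locally, a large network of this kind is a tree of lattices, in which each shortcut leads to a fresh copy\cite{dj}. On this vertex-transitive network the correlations factorize across shortcuts, as in Ref.~\cite{hastings}. If $\chi_0$ and $B_0$ are the susceptibility and bubble of the bare lattice, summing over the number of shortcuts gives
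\[
\chi=\frac{(1+w)\chi_0}{1-w(\chi_0-1)},\qquad
B=\frac{(1+w^2)B_0}{1-w^2(B_0-1)}.
\]
The first denominator vanishes at a point $w_c<1$ where $\chi_0$ is still finite, and hence analytic by Theorem 1. The zero is simple because $\chi_0$ is increasing. Since $B_0\leq\chi_0$, the second denominator is at least $1-w_c$ up to that point. Corollary 2 therefore applies, even in three dimensions, where $\chi_0$ is not known in closed form.

{\it Non-Equilibrium Problems---}
We turn to the contact process and the SIR model, with infection rate $w$ and unit recovery rate, and to bond percolation with probability $w<1$. Start from a single site $x$. Let $T$ be the total number of infections, including the first, or the size of the cluster. Put $\chi_x=\mathbb{E}T$. The average of $\chi_x$ over sites is the susceptibility $\chi$ of Ref.~\cite{hastings}. We now set $X=\max_x\chi_x$, which is nondecreasing in $w$. The network has maximum degree $\Delta\geq2$, and is either finite or vertex-transitive.

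\medskip\noindent{\bf Theorem 3.} {\it Let $\rho=1/(64\Delta X)$ for the contact process and the SIR model, and $\rho=(1-w)/(64\Delta X)$ for percolation. If $X(v)<\infty$, then $\chi$ is analytic in the interior of ${\cal D}_v$, and $|\chi|\leq5X(v)^2$ there.}
\medskip

The proof follows Kesten\cite{kesten} in summing over histories with complex weights. The width $1/X$ comes from the fact that an imaginary shift of $w$ changes the modulus of a weight only at second order.

We first show that
\begin{equation}
\mathbb{E}\,e^{T/4X^2}\leq e^{1/2}.
\label{tail}
\end{equation}
For percolation, the tree-graph bound\cite{an} $\mathbb{E}T^k\leq(2k-3)!!\,X^{2k-1}$ shows that the left side is at most $1+(1-2^{-1/2})/X$.

For the two epidemics, let $f$ be the expected number of future recoveries from the current state. In the graphical construction\cite{liggett}, the epidemic grown from a set of sites is the union of those grown from its members. For SIR this refers to the sites ever infected, and removing a site can only delete paths of transmission. So an infection raises $f$ by an amount in $[0,X]$, and a recovery lowers it by an amount in $[0,X]$. Let $Q_k$ be $f$ plus the number of past recoveries, after $k$ events. This is a martingale with increments in $[-X,X]$. It starts at $\chi_x\leq X$ and ends, after $2T-1$ events, at $T$. By Hoeffding's lemma, $\exp(\theta Q_k-k\theta^2X^2/2)$ is a supermartingale. Optional stopping gives
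\[
\mathbb{E}\exp[(\theta-\theta^2X^2)T]\leq e^{\theta X},
\]
and $\theta=1/(2X^2)$ yields Eq.~(\ref{tail}).

Next write $\chi_x$ as a sum over histories of $T$ times their probability. For the epidemics, a history is the ordered list of events. With $I$ infected sites and $b\leq\Delta I$ bonds from infected to susceptible sites, a given transmission has probability $w/(I+wb)$ and a given recovery has probability $1/(I+wb)$. For percolation, we test in a fixed order the bonds from the current cluster to new sites. A history then has $T-1$ factors $w$ and at most $\Delta T$ factors $1-w$. We continue each weight to complex $z$ and consider two cases.

Suppose that $z=w+i\zeta$ with $w\geq1/(16\Delta)$ and $|\zeta|\leq\rho(w)$. We have
\[
|I+zb|\geq I+wb,\qquad |z|\leq we^{\zeta^2/2w^2},
\]
and similarly $|1-z|\leq(1-w)e^{\zeta^2/2(1-w)^2}$. The modulus of each weight is thus at most $e^{T/8X^2}$ times its value at $w$. By Eq.~(\ref{tail}), the sum of moduli is at most
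\[
\mathbb{E}\,Te^{T/8X^2}\leq(8X^2/e)\,e^{1/2}\leq5X^2 .
\]

All other points of ${\cal D}_v$ have $|z|\leq1/(8\Delta)$. We compare their weights with those at $1/(2\Delta)$, where $X\leq2$ because each infection causes on average at most $1/2$ of another. For the epidemics the ratio of moduli is at most $(12/7)^{2T-1}4^{1-T}\leq12/7$. For percolation it is at most $(2e^{1/8})^T4^{1-T}\leq5/2$. The sum of moduli is then at most $5$.

The partial sums over histories are therefore analytic, uniformly bounded and convergent in the interior of ${\cal D}_v$. Their limit is analytic by Montel's theorem, which proves Theorem 3.

Theorem 2 and both corollaries now apply to these three processes. For the epidemics, Corollary 1 does not need $w'<1$. The condition $\rho\geq c/X$ is automatic, provided $w_c<1$ in the case of percolation, so the rate (\ref{rate}) requires only Eq.~(\ref{mf}) and no condition on loops. This includes the contact process, for which the exact small-world relations of Ref.~\cite{hastings} are unavailable. The power of $X$ is again optimal whenever Eq.~(\ref{mf}) holds up to $w_c$, as it does for percolation and SIR on a regular tree of degree at least three.

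{\it Discussion---}
The series of Ref.~\cite{hastings}, summed with the weights of Eq.~(\ref{approx}), determines the susceptibility wherever $X$ is bounded, with an error that is independent of the size of the network. At a mean-field transition it determines the critical point with a power-law error. No tree approximation, random ensemble or expansion property is assumed.

The results have two limitations. First, our constants make the guaranteed exponent $\alpha$ very small, and we do not claim that it or the power of $B$ is optimal. We have made no numerical tests, and at low order a Pad\'e approximant may well be more accurate. Second, $X$ measures the most strongly correlated part of the network. In ensembles with unbounded degrees or rare dense regions, $\Lambda$, $\Delta$ or $X$ can grow with $N$ while the average $\chi$ stays finite. Our bounds then hold for each network but are not uniform in $N$. It remains open whether they can be restated in terms of averages, and whether $B$ can be removed from Eq.~(\ref{rho}).

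\end{document}
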